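\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[CD Kernels and Divided Differences]{Weak Convergence of CD Kernels via Divided Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{CD kernel, zero counting measure, paraorthogonal polynomials}
\subjclass[2020]{Primary: 42C05; Secondary: 60B10}

\begin{abstract}
We give a short proof of Simon's theorem that $\frac{1}{n+1}K_n(z,z)\,d\mu(z)$ has the same weak limit points as the zero counting measures of the orthogonal polynomials (on the line) or the paraorthogonal polynomials (on the circle). One elementary inequality covers both cases. It involves no matrices and no quadrature, and it applies to every monic polynomial whose $L^2(d\mu)$ norm is not too large.
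\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This note concerns the zeros of orthogonal polynomials on the real line (OPRL) and of paraorthogonal polynomials on the unit circle (POPUC). Let $\mu$ be a finite positive measure on $\bbC$ with infinite compact support, and put $R=\max\{\abs{z}\mid z\in\supp(\mu)\}$. Norms and inner products, $\jap{f,h}=\int\bar f h\,d\mu$, are those of $L^2(d\mu)$. We write $X_n$ for the monic orthogonal polynomials and $x_n=X_n/\norm{X_n}$. The diagonal of the Christoffel--Darboux (CD) kernel defines probability measures, $\eta_n$, by
\begin{equation}\label{1.1}
K_n(z,z)=\sum_{k=0}^n\abs{x_k(z)}^2 \qquad\quad d\eta_n(z)=\frac{1}{n+1}\,K_n(z,z)\,d\mu(z)
\end{equation}

The two cases of main interest are
\begin{alignat}{3}
&\text{OPRL:}\quad&&\supp(\mu)\subset\bbR\qquad&&P_{n+1}=X_{n+1}\label{1.2}\\
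&\text{POPUC:}\quad&&\supp(\mu)\subset\partial\bbD\qquad&&P_{n+1}=zX_n-\bar\beta_nX_n^*\label{1.3}
\end{alignat}
Here $\partial\bbD$ is the unit circle, the $\beta_n\in\partial\bbD$ are arbitrary, and $X_n^*(z)=z^n\,\overline{X_n(1/\bar z)}$. In both cases, $P_{n+1}$ is monic of degree $n+1$. Its zero counting measure, $\nu_{n+1}$, gives mass $\frac{1}{n+1}$ to each zero and lives on $\bbR$ or $\partial\bbD$, respectively. The main theorem of \cite{Sim} is:

\begin{theorem}[Simon {\cite[Thm.~1.5]{Sim}}]\label{T1.1}
For OPRL and for POPUC, every continuous function $f$ obeys
\begin{equation}\label{1.4}
\lim_{n\to\infty}\biggl(\int f\,d\eta_n-\int f\,d\nu_{n+1}\biggr)=0
\end{equation}
In particular, along any subsequence $n(j)$, the measures $\nu_{n(j)+1}$ converge weakly to $\nu_\infty$ if and only if the $\eta_{n(j)}$ do.
\end{theorem}

Several proofs are known. Simon, who traces the idea to Avron--Simon \cite{AvS}, identifies $X_{n+1}$ as the characteristic polynomial of a truncated multiplication operator and compares traces by a rank estimate. To reach POPUC, he adds a second rank estimate, between a truncated CMV matrix and a unitary modification of it. The trace method was extended by Hardy \cite{Har} and \'Swiderski--Van Assche \cite{SVA}. Totik's proof, included in \cite{Sim}, is for OPRL and uses Gaussian quadrature and monotonicity of Christoffel functions. Simanek \cite{Smk1} treats the zeros of $X_{n+1}$ by two arguments: Pr\"ufer phases and Bernstein--Szeg\H{o} measures on the circle, and averaged quadrature measures on the line. For OPRL, there are also earlier versions of \eqref{1.4} in Geronimo--Harrell--Van Assche \cite[Thm.~2.1]{GHV} and, via Lagrange interpolation, in Nevai \cite[Sect.~5]{Nev} (a reference we give from memory).

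Each of these proofs uses a special description of the zeros: as eigenvalues, as quadrature nodes, or through a phase. We will see that all one needs is
\begin{equation}\label{1.5}
\norm{P_{n+1}}\leq 2R\,\norm{X_n}
\end{equation}
which is immediate in both cases. The reason is the following inequality:

\begin{theorem}\label{T1.2}
Let $P$ be any monic polynomial of degree $n+1$. If $\zeta\in\bbC$ obeys
\begin{equation}\label{1.6}
d\equiv\dist(\zeta,\supp(\mu))\geq\frac{2\norm{P}}{\norm{X_n}}
\end{equation}
then $P(\zeta)\neq0$ and
\begin{equation}\label{1.7}
\biggl|\int\frac{K_n(z,z)}{\zeta-z}\,d\mu(z)-\frac{P'(\zeta)}{P(\zeta)}\biggr|\leq\frac1d
\end{equation}
\end{theorem}

\begin{remarks}
1. Both terms in \eqref{1.7} are Cauchy transforms of measures of mass $n+1$, while the bound does not depend on $n$.

\smallskip
2. The proof consists of expanding one divided difference in the $x_k$ and applying Bessel's inequality. No determinant, trace, recursion relation, CD formula, or quadrature rule enters, and the line and the circle are handled together.
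\end{remarks}

The closest earlier statement we know is due to \'Swiderski--Trojan \cite{ST}. Building on \cite{GHV,Sim}, they compare the same two Cauchy transforms for OPRL. The devices we use are old. Dividing out a zero to contradict minimality of a norm goes back to Fej\'er \cite{Fej}. Orthogonality of $x_k$ to divided differences is familiar from functions of the second kind, and it underlies a formula of Saff \cite{Saff} which Simanek \cite{Smk2} applied to ratio asymptotics. What seems to be new is their combination in Theorem~\ref{T1.2}, where no orthogonality is asked of $P$.

Section~\ref{s2} contains the complete proofs of Theorems~\ref{T1.1} and~\ref{T1.2}. The two short sections after it are supplements. Section~\ref{s3} recovers Simon's quantitative moment bound up to a factor of two, and Section~\ref{s4} derives his application to regular measures on $\partial\bbD$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
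\section{Cauchy Transforms and Weak Convergence}\label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we prove Theorem~\ref{T1.2} and deduce Theorem~\ref{T1.1}. Recall that if $f=cz^n+\text{lower order}$ is a polynomial, then $f-cX_n\perp X_n$, so
\begin{equation}\label{2.1}
\abs{c}\,\norm{X_n}\leq\norm{f}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Let $g(z)=(\zeta-z)^{-1}$. Since $\abs{g}\leq1/d$ on $\supp(\mu)$, \eqref{1.6} gives
\begin{equation}\label{2.2}
\norm{gP}\leq\tfrac12\norm{X_n}
\end{equation}
Thus $P(\zeta)\neq0$, for otherwise $-gP$ would be a monic polynomial of degree $n$ violating \eqref{2.1}. Let $q=\sum_{k=0}^n\jap{x_k,gP}\,x_k$. By Bessel's inequality, $\norm{q}\leq\norm{gP}$.

The divided difference $(P(\zeta)-P)g$ is a polynomial of degree $n$ whose value at $\zeta$ is $P'(\zeta)$. Expand it in $x_0,\dots,x_n$ and evaluate at $\zeta$:
\begin{equation}\label{2.3}
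P'(\zeta)=P(\zeta)\sum_{k=0}^n\jap{x_k,g}\,x_k(\zeta)-q(\zeta)
\end{equation}
Likewise, $(x_k(\zeta)-x_k)g$ is a polynomial of degree less than $k$, and so is orthogonal to $x_k$. This says that $\jap{x_k,g}\,x_k(\zeta)=\int g\abs{x_k}^2\,d\mu$. Hence \eqref{2.3} reads
\begin{equation}\label{2.4}
c\equiv\int\frac{K_n(z,z)}{\zeta-z}\,d\mu(z)-\frac{P'(\zeta)}{P(\zeta)}=\frac{q(\zeta)}{P(\zeta)}
\end{equation}

So $q-cP$ vanishes at $\zeta$, and $(q-cP)g$ is a polynomial of the form $cz^n+\text{lower order}$. By \eqref{2.1} and \eqref{2.2},
\[
\abs{c}\,\norm{X_n}\leq\norm{gq}+\abs{c}\,\norm{gP}
\leq\Bigl(\frac1d+\abs{c}\Bigr)\norm{gP}
\leq\frac12\Bigl(\frac1d+\abs{c}\Bigr)\norm{X_n}
\]
that is, $\abs{c}\leq1/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
For OPRL, \eqref{1.5} holds since $\norm{X_{n+1}}\leq\norm{zX_n}$ by \eqref{2.1}. For POPUC, it holds since $R=1$ and $\abs{X_n^*}=\abs{X_n}$ on $\partial\bbD$. So Theorem~\ref{T1.2} applies to $P=P_{n+1}$ whenever $\abs{\zeta}\geq5R$, with $d\geq4R$. In particular, all zeros of $P_{n+1}$ lie in $\abs{z}<5R$.

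We have $P'(\zeta)/P(\zeta)=(n+1)\int(\zeta-z)^{-1}\,d\nu_{n+1}(z)$. Integrate the difference in \eqref{1.7} against $\zeta^\ell\,d\zeta/2\pi i$ over $\abs{\zeta}=5R$. By Cauchy's formula, for $\ell=0,1,2,\dots$,
\begin{equation}\label{2.5}
\biggl|\int z^\ell\,d\eta_n-\int z^\ell\,d\nu_{n+1}\biggr|\leq\frac54\,\frac{(5R)^\ell}{n+1}
\end{equation}
Thus \eqref{1.4} holds for $z^\ell$ and, by conjugation, for $\bar z^\ell$. By the Weierstrass theorem, these functions span a dense subspace of $C([-5R,5R])$ and of $C(\partial\bbD)$. Since $\eta_n$ and $\nu_{n+1}$ are probability measures, \eqref{1.4} holds for all continuous $f$.
\end{proof}

\begin{remarks}
1. That $\nu_{n+1}$ lives on $\bbR$ or $\partial\bbD$ is classical (see \cite{JNT} for POPUC); for completeness, here is the usual argument. If $X_m=(z-a)L$, then $\jap{L,X_m}=0$ gives $a=\jap{L,zL}/\norm{L}^2$. On the line, this is real. On the circle, $\abs{a}<1$ by the Schwarz inequality, since $zL$ is not a multiple of $L$. Now apply
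\[
\abs{1-\bar az}^2-\abs{z-a}^2=(1-\abs{a}^2)(1-\abs{z}^2)
\]
to each zero $a$ of $X_n$. One finds $\abs{zX_n}<\abs{X_n^*}$ for $\abs{z}<1$ and $\abs{zX_n}>\abs{X_n^*}$ for $\abs{z}>1$, so the polynomial in \eqref{1.3} can vanish only on $\partial\bbD$.

\smallskip
2. The proof of \eqref{2.5} is valid for any $\mu$ on $\bbC$ as in Section~\ref{s1} and any monic $P_{n+1}$ of degree $n+1$ obeying \eqref{1.5}, in particular for $X_{n+1}$. Balayage from the disk onto $\partial\bbD$ preserves the integrals of $z^\ell$, $\ell\geq0$. So on the circle, \eqref{1.4} also holds for the balayage of the zero counting measure of $X_{n+1}$, as in \cite[Thm.~2.7(ii)]{Sim}.
\end{remarks}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Orthogonal Polynomials on $\bbC$: The Moment Bound}\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $P_{n+1}=X_{n+1}$, Simon \cite[Prop.~2.3]{Sim} bounds the left side of \eqref{2.5} by $2\ell R^\ell/(n+1)$, which is better in its dependence on $\ell$. Here we show that \eqref{2.4} gives that dependence too, because $\zeta$ can then be taken close to the convex hull, $H$, of $\supp(\mu)$.

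\begin{theorem}\label{T3.1}
Let $P=X_{n+1}$. For every $\zeta\notin H$, we have $P(\zeta)\neq0$, and \eqref{1.7} holds with $d$ replaced by $\delta=\dist(\zeta,H)$. If $\nu_{n+1}$ is the zero counting measure of $X_{n+1}$, then for $\ell\geq1$,
\begin{equation}\label{3.1}
\biggl|\int z^\ell\,d\eta_n-\int z^\ell\,d\nu_{n+1}\biggr|\leq\frac{4\ell R^\ell}{n+1}
\end{equation}
\end{theorem}

\begin{proof}
Let $g$ and $q$ be as before. By convexity, there is $\omega\in\partial\bbD$ with $\Real[\omega(\zeta-z)]\geq\delta$ for all $z\in H$. Since $\bar g=(\zeta-z)\abs{g}^2$,
\begin{equation}\label{3.2}
\abs{\jap{P,gP}}=\biggl|\int(\zeta-z)\abs{gP}^2\,d\mu\biggr|\geq\delta\,\norm{gP}^2>0
\end{equation}
So $gP$ is not a polynomial of degree $n$, which means $P(\zeta)\neq0$. That is all the derivation of \eqref{2.4} required. The polynomial $(q-cP)g$ has degree at most $n$, so it is orthogonal to $P$ (this is Saff's formula \cite{Saff}). Therefore,
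\[
\abs{c}\,\abs{\jap{P,gP}}=\abs{\jap{P,gq}}\leq\norm{gP}\,\norm{q}\leq\norm{gP}^2
\]
and \eqref{3.2} gives $\abs{c}\leq1/\delta$. For \eqref{3.1}, use Cauchy's formula on the circle $\abs{\zeta}=(1+\frac1\ell)R$, where $\delta\geq R/\ell$, and note that $(1+\frac1\ell)^{\ell+1}\leq4$.
\end{proof}

\begin{remark}
The bound on $c$ did not use compactness. For any measure on $\bbR$ with infinite support and finite moments, it gives $\abs{c}\leq1/\abs{\Ima\zeta}$, and so the comparison of these two Cauchy transforms found in \cite{ST}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Localization to an Arc}\label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We end by deriving from \eqref{2.5} the application stated in the introduction of \cite{Sim}. Let $dm=d\theta/2\pi$ and let $d\mu=w\,dm+d\mu_{\mathrm s}$ be the Lebesgue decomposition of a measure on $\partial\bbD$. Its Verblunsky coefficients are given by the Szeg\H{o} recursion, $X_{j+1}=zX_j-\bar\alpha_jX_j^*$, and $\mu$ is called \emph{regular} for $\partial\bbD$ if $\prod_{j<n}(1-\abs{\alpha_j}^2)^{1/n}\to1$. Like Simon, we use the theorem of M\'at\'e--Nevai \cite{MN} that for any $\mu$ on $\partial\bbD$ and $m$-a.e.\ $z$,
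\begin{equation}\label{4.1}
\limsup_{n\to\infty}\,\frac{n+1}{K_n(z,z)}\leq w(z)
\end{equation}

\begin{theorem}[Simon {\cite[Thm.~1.4]{Sim}}]\label{T4.1}
If $\mu$ is regular for $\partial\bbD$ and $w>0$ a.e.\ on an arc $I$, then
\begin{equation}\label{4.2}
\int_I\frac{K_n(z,z)}{n+1}\,d\mu_{\mathrm s}+\int_I\,\biggl|\frac{w(z)K_n(z,z)}{n+1}-1\biggr|\,dm\to0
\end{equation}
\end{theorem}

\begin{proof}
Since $\abs{\alpha_j}^2\leq-\log(1-\abs{\alpha_j}^2)$, regularity and the Schwarz inequality give $S_n\equiv\sum_{j<n}\abs{\alpha_j}=o(n)$. On $\partial\bbD$, we have $\abs{X_{j+1}}\leq(1+\abs{\alpha_j})\abs{X_j}$, so $u\equiv S_n-\log\abs{X_n}\geq0$. Let $z_1,\dots,z_n$ be the zeros of $X_n$, which lie in the open disk. Expanding $\log\abs{X_n(z)}=\sum_k\Real\log(1-z_k\bar z)$ on $\partial\bbD$, we get for $\ell\geq1$,
\[
\frac{1}{2\ell}\,\biggl|\sum_{k=1}^nz_k^\ell\biggr|=\biggl|\int z^\ell u\,dm\biggr|\leq\int u\,dm=S_n=o(n)
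\]
By \eqref{2.5} for $X_{n+1}$, it follows that $\int z^\ell\,d\eta_n\to0$ for all $\ell\geq1$. So $\eta_n\to m$ weakly, and $\eta_n(I)\to m(I)$.

Put $h_n(z)=w(z)K_n(z,z)/(n+1)$. The left side of \eqref{4.2} equals
\[
\eta_n(I)-m(I)+2\int_I(1-h_n)_+\,dm
\]
By \eqref{4.1}, $\liminf h_n\geq1$ a.e.\ on $I$, so the last integral tends to zero by dominated convergence.
\end{proof}

\begin{remark}
We claim no novelty in this section. The second paragraph of the proof is Simon's argument, and the first is a direct check of a known consequence of regularity (see Golinskii--Khrushchev \cite{GK}).
\end{remark}

\end{document}
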